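\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\DEF#1{\textbf{\emph{#1}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sky}{sky}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\nrp}{nrp}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\begin{document}

\title{Optimal Distance-Based Representative Skyline and\\ $k$-Center Along a Pareto Front in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane whose skyline, or Pareto front, has $h$ points. The \emph{distance-based representative skyline} problem asks for $k$ skyline points that minimize the largest distance from a skyline point to its nearest chosen point. Cabello solved it in $O(n\log k+n\log\log n)$ time and asked whether $O(n\log k)$ is possible, a question left open even for constant $k$. We give a deterministic algorithm with running time $O(n\log\min\{k,h\})$, and we show that this is optimal in the algebraic computation tree model for the whole range of the parameters. When the skyline is given in sorted order, we solve the problem in $O(h)$ time. We also compute the optimal values for $1,\dots,k$ representatives together in $O(n\log k)$ time when $k\le n^{1/2-\eps}$, and all $h$ optimal values in $O(n\log h+h^{3/2+\eps})$ time.
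\end{abstract}

\section{Introduction}

We write $x(p)$ and $y(p)$ for the coordinates of a point $p$ in the plane, and $d(p,q)$ for the Euclidean distance. We say that $p$ \DEF{dominates} $q$ when $x(p)\ge x(q)$ and $y(p)\ge y(q)$. The \DEF{skyline} or \DEF{Pareto front} $\sky(P)$ of a finite set $P$ consists of the points of $P$ that no other point of $P$ dominates. The error of representing the skyline by a subset $Q\subseteq\sky(P)$ is
\[
  \psi(Q,P):=\max_{p\in\sky(P)}\ \min_{q\in Q}\ d(p,q).
\]
Given $P$ and a positive integer $k$, we want to compute
\[
  \opt(P,k):=\min\{\psi(Q,P)\mid Q\subseteq\sky(P),\ |Q|\le k\}
\]
and an \DEF{optimal solution}, that is, a set $Q$ attaining the minimum. In the \DEF{decision problem} we are also given $\lambda\ge0$ and have to tell whether $\opt(P,k)\le\lambda$.

Throughout, $n=|P|$, $h=|\sky(P)|$, and $\eps>0$ is an arbitrary constant. Inside asymptotic bounds, $\log t$ stands for $\max\{1,\log_2t\}$. All our algorithms are deterministic and run on a real RAM.

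\paragraph{Motivation.}
A skyline lists the reasonable trade-offs between two objectives, and it is often too long to be shown in full. Tao et al.~\cite{Tao} proposed $\opt(P,k)$ as a way to summarize it in databases. Dupin, Nielsen and Talbi~\cite{Dupin} arrived at the same problem in multiobjective optimization, as the discrete $k$-center problem on a Pareto front. In both settings $k$ is typically much smaller than $h$, so one would like to pay for the $k$ representatives and not for the whole skyline.

\paragraph{Previous algorithms.}
Kirkpatrick and Seidel~\cite{KS} showed that the complexity of computing the skyline is $\Theta(n\log h)$. For a sorted skyline, the known time bounds for $\opt(P,k)$ include $O(kh)$ by Tao et al.~\cite{Tao}, $O(k^2\log^3h)$ by Mao et al.~\cite{Mao}, and $O(h\log h)$ by Cabello~\cite{Cabello}.

The work closest to ours is that of Cabello, who showed that the skyline does not have to be constructed. He solved the decision problem in $O(n\log k)$ time and the optimization problem in $O(n\log k+n\log\log n)$ time. For $k=1$ he obtained linear time, and for other constant $k$ a $(1+\eps)$-approximation in linear time. We are not aware of later improvements. His paper leaves three questions open.
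\begin{enumerate}
\item Is $O(n\log k)$ time enough for every $k$? In particular, can $\opt(P,15)$ be computed in linear time?
\item Is $O(h)$ time enough for a sorted skyline? He expected that Frederickson's technique would give this, but did not claim it.
\item How fast can one compute the optimal values for a whole set of values of $k$?
\end{enumerate}

Related one-dimensional problems have a long history. Frederickson~\cite{Fred} solved path partitioning and the $k$-center problem on paths and trees in linear time; see also Frederickson and Zhou~\cite{FZ}. Fournier and Vigneron~\cite{FV} formulated his method for any monotone cost of intervals. In our problem, evaluating the cost of an interval takes a binary search, so a direct application gives $O(h\log h)$. Nicol~\cite{Nicol} and Han, Narahari and Choi~\cite{HNC} gave partitioning algorithms that are fast when there are few parts. For the weighted $k$-center problem on a line, Bhattacharya and Shi~\cite{BS} obtained a time bound that is linear in $n$ and exponential in $k$.

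\paragraph{Our contribution.}
Our main result answers the first question: $\opt(P,k)$ and an optimal solution can be computed in $O(n\log\min\{k,h\})$ time (Theorem~\ref{thm:main}). In particular, the time is linear for every constant $k$. This cannot be improved. For all $k<h\le n$, even approximating the value $\opt(P,k)$ takes $\Omega(n\log k)$ time (Theorem~\ref{thm:lower}). For $k\ge h$ the only optimal solution is the skyline, and the lower bound of~\cite{KS} applies.

The term $n\log\log n$ in~\cite{Cabello} comes from locating each point of the greedy solution exactly, which takes $\Theta(\log n)$ calls to the decision algorithm. We locate each of these points only up to one of $k^{O(1)}$ boxes, which takes $O(\log k)$ calls. The difficulty is that the next greedy point depends on the exact position of the previous ones. We overcome it by observing that the radius at which the next point enters a given box is the answer to a similar problem on the boxes found so far. These problems together contain at most $n/2$ points, and we solve them recursively. Combining small subproblems through a decision algorithm is in the spirit of parametric search~\cite{Megiddo} and of Chan's optimization technique~\cite{Chan}.

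We also answer the second question. For a sorted skyline we give a complete proof of the $O(h)$ bound, along the lines of~\cite{Fred,FZ} (Theorem~\ref{thm:linear}). We also obtain the bound $O(k^{1+1/r}\log^{r+1}h)$ for every fixed integer $r\ge1$ (Theorem~\ref{thm:sublinear}).

Our answer to the third question is partial. For a set $K$ with maximum $k$, we compute $\opt(P,\kappa)$ for all $\kappa\in K$ in time
\[
  O\Bigl(n\log k+\min\bigl\{k^{1+\eps}|K|,\ h^{1+\eps}\sqrt{|K|}\bigr\}\Bigr)
\]
(Theorem~\ref{thm:many}). This is optimal when $k<h$ and $k\le n^{1/2-\delta}$ for a constant $\delta>0$. We do not know whether it is optimal in general.

\paragraph{Organization of the paper.}
Sections~\ref{sec:tools} and~\ref{sec:partial} set up the greedy walk and the boxes. Section~\ref{sec:sorted} deals with sorted skylines. Section~\ref{sec:main} contains the main algorithm and can be read directly after Section~\ref{sec:partial}. Several values of $k$ are treated in Section~\ref{sec:many}, the lower bound in Section~\ref{sec:lower}, and open problems in Section~\ref{sec:discussion}.

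\section{Basic tools}
\label{sec:tools}

Let $S=\sky(P)$. For $p,q\in S$ we write $p\prec q$ if $x(p)<x(q)$; words like \emph{first}, \emph{last} and \emph{between} refer to this order. Let $p^+$ be the point following $p$ in $S$, with $p^+=p$ if $p$ is last. Both coordinates are monotone along $S$, and therefore
\begin{equation}\label{eq:mono}
  p\preceq p'\preceq q'\preceq q\quad\Longrightarrow\quad d(p',q')\le d(p,q).
\end{equation}
As in~\cite{Cabello}, the \DEF{next relevant point} $\nrp(p,\lambda)$ is the last point $q\succeq p$ of $S$ with $d(p,q)\le\lambda$.

We cut the usual greedy algorithm into single steps. The \DEF{walk} on $S$ with radius $\lambda\ge0$ starts at the first point $a_1$ of $S$, and for $j=1,2,\dots$ it sets
\[
  e_j=\nrp(a_j,\lambda),\qquad
  a_{j+1}=\begin{cases} e_j&\text{if $j$ is odd,}\\ e_j^+&\text{if $j$ is even.}\end{cases}
\]
An odd step goes from the first uncovered point to a center, and an even step goes from that center to the last point it covers. We write $e_j(\lambda)$ when the radius matters.

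\begin{lemma}\label{le:walk}
The point $e_j(\lambda)$ is non-decreasing in $j$ and in $\lambda$. Moreover, $\opt(P,k)\le\lambda$ if and only if $e_{2k}(\lambda)$ is the last point of $S$, and in that case $\psi(\{e_1,e_3,\dots,e_{2k-1}\},P)\le\lambda$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mono}, $\nrp(p,\lambda)$ is non-decreasing in both arguments, which gives the first claim. The disk of radius $\lambda$ centered at $e_{2i-1}$ covers $S$ from $a_{2i-1}$ to $e_{2i}$, so the stated centers cover $S$ up to $e_{2k}$.

Conversely, suppose that at most $i$ disks of radius $\lambda$ with centers in $S$ cover the prefix of $S$ ending at $q$. We show $q\preceq e_{2i}$ by induction on $i$. Let $c$ be the center of a disk containing $q$, and let $p$ be the first point of $S$ in that disk. The points before $p$ are covered by the other disks, so $p\preceq a_{2i-1}$. Hence $c\preceq\nrp(p,\lambda)\preceq e_{2i-1}$ and $q\preceq\nrp(c,\lambda)\preceq e_{2i}$.
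\end{proof}

Our recursion needs walks with an odd number of steps too. For $m\ge1$ we define the \DEF{threshold}
\[
  \rho(P,m):=\min\{\lambda\ge0\mid e_m(\lambda)\text{ is the last point of }\sky(P)\}.
\]
The walk depends only on which distances within $S$ are at most $\lambda$. Thus the minimum exists and is one of those distances, possibly $0$. Lemma~\ref{le:walk} says that $\opt(P,k)=\rho(P,2k)$.

The next lemma shows that a small part of $S$ can tell whether the walk reaches a point $z$ in $j$ steps. We do not need to know where the $j$th step ends.

\begin{lemma}\label{le:restrict}
Fix $\lambda\ge0$, $j\ge1$ and $z\in S$. Let $T\subseteq\{p\in S\mid p\preceq z\}$ contain $z$, the first point of $S$, and those of the points $e_s(\lambda)$ and $e_s(\lambda)^+$, for $s<j$, that do not come after $z$. Then
\[
  e_j(\lambda)\succeq z\quad\Longleftrightarrow\quad\lambda\ge\rho(T,j).
\]
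\end{lemma}
\begin{proof}
Let $a'_s,e'_s$ describe the walk on $T$ with radius $\lambda$, and let $p\wedge z$ be the earlier of $p$ and $z$. We claim that $a'_s=a_s\wedge z$ for all $s\le j$. This holds for $s=1$. If it holds for $s$, then by~\eqref{eq:mono} the point $e'_s$ is the last point of $T$ that does not come after $e_s\wedge z$. If $s<j$, then $e_s\wedge z$ and $e_s^+\wedge z$ belong to $T$. So they are $e'_s$ and its successor in $T$, and the claim holds for $s+1$. Finally, taking $s=j$, we get $e'_j=z$ exactly when $e_j\succeq z$.
\end{proof}

All our algorithms search for a threshold $\rho=\rho(P,m)$ in the same way. A \DEF{test} of a value $\lambda$ decides whether $\lambda\ge\rho$. We first test $0$, and stop if $\rho=0$. From then on we maintain values $\alpha,\beta$ with
\[
  \alpha<\rho\le\beta,
\]
starting from $\alpha=0$ and $\beta=\infty$. To \DEF{resolve} a value $v$ means the following: if $\alpha<v<\beta$, we test $v$ and replace $\alpha$ or $\beta$ by $v$; otherwise we do nothing. Afterwards $v\le\alpha$ or $v\ge\beta$, so $v$ compares in the same way with every $\lambda\in[\alpha,\beta)$. Once we know that a test would give the same answer throughout $[\alpha,\beta)$, we have $\rho=\beta$. Medians are always computed in linear time~\cite{BFPRT}.

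\section{Computing the skyline partially}
\label{sec:partial}

We use the divide step of Kirkpatrick and Seidel~\cite{KS}, but we stop their recursion early.

\begin{lemma}\label{le:split}
Given a nonempty set $B$ of points, in $O(|B|)$ time we can find $z\in\sky(B)$ and sets $B^-,B^+\subseteq B$ of at most $|B|/2$ points each, such that $\sky(B^-)$ and $\sky(B^+)$ are the parts of $\sky(B)$ strictly before and strictly after $z$.
\end{lemma}
\begin{proof}
Let $x_0$ be a median of the $x$-coordinates. Among the points with $x(p)\ge x_0$, let $z$ be the one with lexicographically largest $(y(p),x(p))$. Then $z\in\sky(B)$. Set $B^-=\{p\in B\mid y(p)>y(z)\}$ and $B^+=\{p\in B\mid x(p)>x(z)\}$. These sets lie strictly to the left and strictly to the right of the line $x=x_0$, which bounds their sizes. A point of $B$ that dominates a point of $B^\pm$ is itself in $B^\pm$. Hence $\sky(B^\pm)=\sky(B)\cap B^\pm$, as required.
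\end{proof}

\begin{lemma}\label{le:boxes}
Let $M=2^L$ with $L\ge1$. In $O(nL)$ time we can compute points $z_1\prec\dots\prec z_t$ of $\sky(P)$ and sets $B_1,\dots,B_t\subseteq P$, called \DEF{boxes}, with the following properties.
\begin{itemize}
\item We have $t\le M+1$, and $z_1$ and $z_t$ are the first and the last point of $\sky(P)$.
\item Each box has at most $n/M$ points, and $B_t=\emptyset$.
\item For $i<t$, $\sky(B_i)$ is the part of $\sky(P)$ strictly between $z_i$ and $z_{i+1}$.
\item If $Q$ is a union of some boxes and some of the points $z_i$, then $\sky(Q)=Q\cap\sky(P)$.
\end{itemize}
\end{lemma}
\begin{proof}
One scan finds the first point $p$ and the last point $q$ of $\sky(P)$. The skyline of $\{u\in P\mid x(u)>x(p),\ y(u)>y(q)\}$ is the part of $\sky(P)$ strictly between them. We apply Lemma~\ref{le:split} to this set recursively, to depth $L$, leaving empty sets alone. Each level takes $O(n)$ time and at least halves the sets, and we obtain at most $M-1$ further skyline points. For the last property, note that a point of $B_i\setminus\sky(P)$ is not in $\sky(B_i)$, so another point of $B_i$ dominates it.
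\end{proof}

\section{Optimization when the skyline is available}
\label{sec:sorted}

In this section the skyline is given as a sorted array $S[1\dots h]$, and we identify points with their indices. For $1\le i\le h$ and $1\le j\le h+1$ let
\[
  D(i,j)=\begin{cases}0&\text{if }j\le i,\\ d(S[i],S[j])&\text{if }i<j\le h,\\ \infty&\text{if }j=h+1.\end{cases}
\]
By~\eqref{eq:mono}, $D$ is non-increasing in $i$ and non-decreasing in $j$. Let $N_\lambda(i)$ be the index of $\nrp(S[i],\lambda)$. Then $N_\lambda(i)\ge j$ if and only if $D(i,j)\le\lambda$.

The \DEF{state} of the walk after $j$ steps is the pair formed by $e_j$ and the parity of $j$, where $e_0=0$. A state is \DEF{final} if $e_j=h$. A non-final state determines $a_{j+1}$, which we call its \DEF{row}. Each row belongs to two states. The walk reaches a final state within $2h$ steps, without repeating a state on the way.

\subsection{Linear time}

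We combine the sorted-matrix search of Frederickson and Johnson~\cite{FJ} with Frederickson's idea of settling short distances first, so that later tests become cheaper~\cite{Fred,FZ}. Path compression is also used in~\cite{FZ}. Unlike that algorithm, ours needs no weighted selection.

We may assume that $h$ is a power of two, because repeating the last point does not change the points visited by the walk. An \DEF{$s$-block} is a set of indices of the form $\{a2^s+1,\dots,(a+1)2^s\}$ with $a\ge0$ an integer. A \DEF{cell} of side $2^s$ is a product $C=I\times J$ of two $s$-blocks, and we put
\[
  \lo(C)=D(\max I,\min J),\qquad \hi(C)=D(\min I,\max J+1).
\]
If $C$ contains a pair $(i,N_\lambda(i))$, then $\lo(C)\le\lambda<\hi(C)$. We distinguish three kinds of cells.
\begin{itemize}
\item $C$ is \DEF{dead} if $\lo(C)\ge\beta$ or $\hi(C)\le\alpha$. It then contains no pair $(i,N_\lambda(i))$ with $\lambda\in[\alpha,\beta)$.
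\item $C$ is \DEF{crossed} if $\lo(C)\le\alpha$ and $\hi(C)\ge\beta$. If $C=\{(i,j)\}$, then $N_\lambda(i)=j$ for all $\lambda\in[\alpha,\beta)$.
\item Otherwise $C$ is \DEF{open}. Then $\lo(C)$ or $\hi(C)$ lies in $(\alpha,\beta)$.
\end{itemize}
To \DEF{prune} a family $F$ of cells, we list its $2|F|$ values $\lo(C),\hi(C)$, and four times we resolve the median of those still in $(\alpha,\beta)$, if any. This takes $O(|F|)$ time plus at most four tests, and it leaves at most $|F|/8$ open cells.

The algorithm {\sc SortedThreshold} in Figure~\ref{fig:sorted} works in phases. The \DEF{roots} of phase $0$ are the cells $\{(i,i)\}$. The roots of phase $\ell\ge1$ are the cells $I\times J$ where $I$ and $J$ are the left and the right half of an $\ell$-block. The roots of phases $0,\dots,\ell$ partition the pairs $i\le j$ that lie in a common $\ell$-block.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
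\begin{tabbing}
99.\ \=\quad\=\quad\=\kill
\textbf{Algorithm} {\sc SortedThreshold}$(S,m)$\\
1.\>\textbf{if} $\rho(S,m)=0$ \textbf{then return} $0$ \quad (* one scan of $S$ *)\\
2.\>$\alpha\gets0$, $\beta\gets\infty$, $U\gets\emptyset$\\
3.\>\textbf{for} $\ell=0,\dots,\log_2h$ \textbf{do}\\
4.\>\>$F\gets$ the roots of phase $\ell$\\
5.\>\>\textbf{repeat} $\max\{\ell-1,0\}$ times\\
6.\>\>\>prune $F$, delete its dead cells, and split each other cell into four\\
7.\>\>$U\gets U\cup F$ \quad (* all these cells have side $1$ *)\\
8.\>\>\textbf{while} $|U|\ge h/2^\ell$ \textbf{do}\\
9.\>\>\>prune $U$\\
10.\>\>\>for each crossed $\{(i,j)\}\in U$, mark row $i$ as \emph{fixed} with value $j$\\
11.\>\>\>delete the dead and the crossed cells from $U$\\
12.\>\textbf{return} $\beta$
\end{tabbing}
\end{minipage}}
\caption{Computing $\rho(S,m)$ for a sorted skyline.}
\label{fig:sorted}
\end{figure}

\begin{lemma}\label{le:phases}
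{\sc SortedThreshold} returns $\rho(S,m)$. It makes $O(\ell+1)$ tests in phase $\ell$ and spends $O(h)$ time outside the tests. During a test in phase $\ell$, the walk visits at most $6h/2^\ell$ non-final states whose row is not fixed.
\end{lemma}
\begin{proof}
At any time after phase $\ell$, consider $\lambda\in[\alpha,\beta)$ and a row $i$ that is not fixed. No cell containing $(i,N_\lambda(i))$ has ever been dead. Hence either $i$ and $N_\lambda(i)$ are in different $\ell$-blocks, or this pair was in $U$ at the end of phase $\ell$. A walk meets the first case at most once per $\ell$-block. It meets the second case at most $2h/2^\ell$ times, by line~8. So a test in phase $\ell+1$ visits at most $3h/2^\ell$ states with a non-fixed row. For phase $0$ the claimed bound is trivial.

After the last phase there is a single block and $U$ is empty, so every row is fixed. The walk is then the same throughout $[\alpha,\beta)$, and $\rho=\beta$.

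In phase $\ell$ we have $|U|\le h2^\ell$ after line~7, and each iteration of lines 9--11 divides $|U|$ by at least $8$. Thus the phase makes $O(\ell+1)$ tests.

Next we count the cells that are ever crossed. Let $\lambda_0$ be the largest entry of $D$ below $\rho$, and let $N=N_{\lambda_0}$. A crossed cell $C=I\times J$ has $\lo(C)\le\lambda_0<\hi(C)$, so $J$ meets the interval $[N(\min I),N(\max I)]$. Since $N$ is non-decreasing, the number of such cells of side $2^s$ is at most
\[
  \sum_I\Bigl(2+\frac{N(\max I)-N(\min I)}{2^s}\Bigr)\le\frac{3h}{2^s}.
\]
This gives at most $6h$ crossed cells in total.

Let $G$ be the number of cells created. There are fewer than $2h$ roots, and no cell is created twice. Line~6 splits only crossed cells and at most $|F|/8$ open ones. Therefore $G\le2h+4(6h+G/8)$, that is, $G\le52h$. Line~6 takes $O(G)$ time in total. So do lines 9--11, because each iteration deletes a constant fraction of $U$.
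\end{proof}

It remains to implement the tests. A test counts the steps until the walk reaches a final state and compares this number with $m$. A state may store a \DEF{pointer} to a later state, together with the number of steps between the two. Pointers skip only steps from fixed rows, so they stay valid for all later tests.

A test is divided into \DEF{runs}. During a run we follow the pointer of the current state if it has one. If it has none and its row is fixed, we make one step in constant time; we call this a \DEF{fresh} step. The run stops at the first state $u$ that is final or where neither move is possible. Every state visited by the run before $u$ then receives a pointer to $u$, which replaces its old pointer. If $u$ is not final, we make the step from $u$ by exponential search and start a new run at the resulting state.

\begin{lemma}\label{le:tests}
The tests of {\sc SortedThreshold} take $O(h)$ time in total.
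\end{lemma}
\begin{proof}
By Lemma~\ref{le:phases}, a test in phase $\ell$ has $O(h/2^\ell)$ runs. An exponential search that advances by $w$ indices takes $O(\log(w+2))=O(\ell+1+w/2^\ell)$ time, and the values $w$ of one test add up to at most $h$. So the searches of this test take $O((\ell+1)h/2^\ell)$ time.

The remaining time is proportional to the number of runs, fresh steps and pointers followed. A state gets a pointer after its first fresh step. Hence each state makes at most one fresh step, and there are at most $2h$ of them overall.

Number the tests $1,2,\dots$, and let the \emph{date} of a pointer be the number of the test that created it. When a pointer to $u$ is created, $u$ has no pointer, and it does not receive one during the same test. So dates increase strictly along consecutive pointers. Consider a maximal sequence of pointers followed consecutively in a run. If its last pointer has date $\tau$ and leads to $u$, then the sequence has length at most $\tau$. There are two cases.
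\begin{itemize}
\item The current run stops at $u$. We charge the sequence to this run.
\item The current run makes a fresh step from $u$. We charge the sequence to the run of test $\tau$ that stopped at $u$. This happens only once for $u$.
\end{itemize}
Thus a run of test number $\tau$ is charged at most $2\tau$. The $O(\ell+1)$ tests of phase $\ell$ have numbers $O((\ell+1)^2)$. The total time is therefore $O(h)+\sum_{\ell\ge0}O\bigl((\ell+1)^3h/2^\ell\bigr)=O(h)$.
\end{proof}

Once the threshold is known, one more scan of $S$ produces the centers of Lemma~\ref{le:walk}. We have proved the following.

\begin{theorem}\label{thm:linear}
Given a sorted skyline $S$ with $h$ points, we can compute $\rho(S,m)$ for any given $m$ in $O(h)$ time. In particular, $\opt(S,k)$ and an optimal solution can be computed in $O(h)$ time.
\end{theorem}

\subsection{Sublinear time}

For small $k$ we need not read the whole array. We fix the walk from left to right by binary searches, as in~\cite{Nicol}, and we do this recursively on groups of steps; a bound of this type for chain partitioning is due to Han, Narahari and Choi~\cite{HNC}. We give a general statement because it is used again in Section~\ref{sec:many}.

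\begin{lemma}\label{le:groups}
Let $f_0,\dots,f_g$ be non-decreasing, right-continuous functions from an interval $[\lambda_0,\lambda_1)$ to a range of $h^{O(1)}$ integers, where $f_0$ is a known constant. Assume that each of the following operations takes $O(\log h)$ time.
\begin{enumerate}
\item[(a)] Given $\lambda$ and $f_{i-1}(\lambda)$, compute $f_i(\lambda)$.
\item[(b)] Given an integer $q$ and a subinterval $[\alpha,\beta)$ on which $f_{i-1}$ is a known constant, find the first $\lambda\in[\alpha,\beta)$ with $f_i(\lambda)\ge q$, or report that there is none.
\end{enumerate}
Then, for each fixed integer $r\ge1$ and any $q$, we can find the first $\lambda$ with $f_g(\lambda)\ge q$, or report that there is none, in $O(g^{1+1/r}\log^{r+1}h)$ time.
\end{lemma}
\begin{proof}
Let $b=\lceil g^{1/r}\rceil$. A \emph{task of level $\ell$} consists of indices $s<t\le s+b^\ell$, an integer $q$, and an interval $[\alpha,\beta)$ on which $f_s$ is a known constant. Its answer $v$ is the first $\lambda\in[\alpha,\beta)$ with $f_t(\lambda)\ge q$, or $\beta$ if there is none. Level $0$ is operation (b), and we have to solve a task of level $r$.

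Consider a task of level $\ell\ge1$. Using (a), we can test whether $\lambda\ge v$ for any $\lambda\in[\alpha,\beta)$ in $O(b^\ell\log h)$ time. We test $\alpha$ and return it if $v=\alpha$. Otherwise we shrink the interval as in Section~\ref{sec:tools}, keeping $\alpha<v\le\beta$.

Choose $s=s_0<s_1<\dots<s_c=t$ with $c\le b$ and with gaps of at most $b^{\ell-1}$. For $i=1,\dots,c$ we make $f_{s_i}$ a known constant on $[\alpha,\beta)$ by a binary search over its range. To probe an integer $q'$, we solve the task of level $\ell-1$ given by $s_{i-1},s_i,q'$ and the current interval, and we resolve its answer. After this, the inequality $f_{s_i}(\lambda)\ge q'$ holds everywhere or nowhere on $[\alpha,\beta)$, and we know which. At the end $f_t$ is constant on $[\alpha,\beta)$, so $v=\beta$.

The time $T_\ell$ for level $\ell$ satisfies $T_0=O(\log h)$ and $T_\ell=O(b\log h)\,(T_{\ell-1}+b^\ell\log h)$. For constant $r$ this gives $T_r=O(b^{r+1}\log^{r+1}h)$.
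\end{proof}

\begin{theorem}\label{thm:sublinear}
For each fixed integer $r\ge1$, given a sorted skyline $S$ with $h$ points, we can compute $\opt(S,k)$ and an optimal solution in $O(k^{1+1/r}\log^{r+1}h)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:groups} on $[0,\infty)$ with $f_i=e_i$, $g=2k$ and $q=h$. Operation (a) is a binary search. For (b), note that $e_{i-1}$ determines $a_i$, and that $e_i(\lambda)\ge q$ if and only if $\lambda\ge D(a_i,q)$. One more walk gives the solution.
\end{proof}

\section{Optimization when the skyline is not available}
\label{sec:main}

We return to an arbitrary, unsorted set $P$. In Lemmas~\ref{le:decision} and~\ref{le:reduce} we assume that the points $z_1,\dots,z_t$ and the boxes of Lemma~\ref{le:boxes} have been computed for some $M=2^L$.

\subsection{Decision problem}

The following lemma plays the role of~\cite[Lemma~10]{Cabello}, with boxes in place of arbitrary groups of points.

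\begin{lemma}\label{le:decision}
For any $\lambda\ge0$ and $m\ge1$, we can compute $e_1(\lambda),\dots,e_m(\lambda)$, and thus test whether $\lambda\ge\rho(P,m)$, in $O(m(L+n/M))$ time.
\end{lemma}
\begin{proof}
It suffices to compute $e_j$ and $e_j^+$ from $a_j$ in $O(L+n/M)$ time. Call a skyline point $q$ \emph{near} if $q\preceq a_j$ or $d(a_j,q)\le\lambda$. By~\eqref{eq:mono}, the near points form the prefix of $\sky(P)$ that ends at $e_j$. A binary search finds the last near point $z_i$ among $z_1,\dots,z_t$. If $i=t$, we are done.

Otherwise we maintain a near point $p$, a point $q$ that is not near, and a set $B$ whose skyline is the part of $\sky(P)$ strictly between $p$ and $q$. Initially $(p,q,B)=(z_i,z_{i+1},B_i)$. While $B\ne\emptyset$, we apply Lemma~\ref{le:split} to $B$. We continue with $(z,q,B^+)$ if $z$ is near, and with $(p,z,B^-)$ if it is not. At the end $p=e_j$ and $q=e_j^+$. The size of $B$ at least halves each time, so this takes $O(1+n/M)$ time.
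\end{proof}

\subsection{Optimization problem}

The algorithm {\sc BoxThreshold} in Figure~\ref{fig:main} has one round for each step of the walk. Round $j$ finds, by binary search, the box where step $j$ ends. The values that guide this search are thresholds of small subsets of $P$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
\begin{tabbing}
99.\ \=\quad\=\quad\=\kill
\textbf{Algorithm} {\sc BoxThreshold}$(P,m)$\\
1.\>\textbf{if} $\rho(P,m)=0$ \textbf{then return} $0$ \quad (* one test *)\\
2.\>$\alpha\gets0$, $\beta\gets\infty$\\
3.\>\textbf{for} $j=1,\dots,m$ \textbf{do}\\
4.\>\>$u\gets1$, $w\gets t+1$\\
5.\>\>\textbf{while} $w-u>1$ \textbf{do}\\
6.\>\>\>$i\gets\lfloor(u+w)/2\rfloor$\\
7.\>\>\>$Q\gets\{z_1,\dots,z_i\}\cup\bigcup\{B_{i_s}\mid s<j,\ i_s<i\}$\\
8.\>\>\>$v\gets\rho(Q,j)$ \quad (* subproblem *)\\
9.\>\>\>resolve $v$, using Lemma~\ref{le:decision} for the test\\
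10.\>\>\>\textbf{if} $v\le\alpha$ \textbf{then} $u\gets i$ \textbf{else} $w\gets i$\\
11.\>\>$i_j\gets u$\\
12.\>\textbf{return} $\beta$
\end{tabbing}
\end{minipage}}
\caption{Reducing the computation of $\rho(P,m)$ to smaller subproblems.}
\label{fig:main}
\end{figure}

\begin{lemma}\label{le:reduce}
Assume that $n>2M^2$. Then {\sc BoxThreshold} returns $\rho(P,m)$. The sets $Q$ of all its subproblems have total size at most $2m^2n/\sqrt M$, and the time spent outside the subproblems is $O(m^2n/\sqrt M)$.
\end{lemma}
\begin{proof}
Let $z_{t+1}$ be a symbolic point that comes after the whole skyline. We show by induction on $j$ that, from the end of round $j$ onwards,
\begin{equation}\label{eq:inv}
  z_{i_j}\preceq e_j(\lambda)\prec z_{i_j+1}\qquad\text{for all }\lambda\in[\alpha,\beta).
\end{equation}
The interval $[\alpha,\beta)$ only shrinks, so it is enough to show that round $j$ maintains $z_u\preceq e_j(\lambda)\prec z_w$ on this interval. That is trivially true after line~4.

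Consider one iteration of lines 6--10, and let $T=\sky(Q)$. By Lemma~\ref{le:boxes}, $T$ consists of $z_1,\dots,z_i$ and the sets $\sky(B_{i_s})$ with $s<j$ and $i_s<i$. In particular, $T\subseteq\sky(P)$ and its last point is $z_i$. Take any $\lambda\in[\alpha,\beta)$ and $s<j$. By~\eqref{eq:inv} for $s$, each of the points $e_s(\lambda)$ and $e_s(\lambda)^+$ is one of $z_1,\dots,z_t$ or lies in $\sky(B_{i_s})$. If such a point does not come after $z_i$, it therefore belongs to $T$. Lemma~\ref{le:restrict} applies, and since $v=\rho(Q,j)=\rho(T,j)$, it gives
\[
  e_j(\lambda)\succeq z_i\iff\lambda\ge v\qquad\text{for all }\lambda\in[\alpha,\beta).
\]
After line~9 we have $v\le\alpha$ or $v\ge\beta$. In the first case $e_j(\lambda)\succeq z_i$ on the whole interval, and in the second case $e_j(\lambda)\prec z_i$ on the whole interval. So line~10 maintains the invariant, and~\eqref{eq:inv} follows.

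Since $\alpha<\rho(P,m)$, we have $e_m(\alpha)\ne z_t$, and thus $i_m<t$. By~\eqref{eq:inv}, no radius in $[\alpha,\beta)$ reaches $z_t$ in $m$ steps. Hence $\rho(P,m)=\beta$.

Each round has at most $\lceil\log_2t\rceil\le L+1\le2\sqrt M$ iterations. The assumption on $n$ gives $L\le M+1\le n/M$. Therefore
\[
  |Q|\le M+1+(m-1)\,n/M\le mn/M,
\]
and both building $Q$ and making a test take $O(mn/M)$ time. Multiplying by the at most $2m\sqrt M$ iterations gives the two bounds.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in the plane whose skyline has $h$ points. For any positive integer $k$, we can compute $\opt(P,k)$ and an optimal solution in $O(n\log\min\{k,h\})$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
We may assume $k\le n$. Let $M=2^L$ be the smallest power of two with $M\ge(4k)^4$, so that $L=O(\log k)$. We keep $M$ fixed throughout the recursion. We show that, for every point set $Q$ and every $m\le2k$,
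\begin{equation}\label{eq:claim}
  \rho(Q,m)\text{ can be computed in }O(|Q|\log k)\text{ time.}
\end{equation}

If $|Q|\le2M^2$, we compute the sorted skyline of $Q$ in $O(|Q|\log|Q|)=O(|Q|L)$ time and apply Theorem~\ref{thm:linear}. (The slower binary search in a sorted matrix from~\cite[Section~4.2]{Cabello} would also suffice here.)

If $|Q|>2M^2$, we build the boxes in $O(|Q|L)$ time and run {\sc BoxThreshold}, solving its subproblems recursively. We have $2m^2/\sqrt M\le8k^2/(16k^2)=1/2$. By Lemma~\ref{le:reduce}, the subproblems have at most $|Q|/2$ points in total, and the remaining work takes $O(|Q|)$ time.

So every call spends $O(L)$ time per point of its input, and the total input size at least halves from one level of the recursion to the next. This proves~\eqref{eq:claim}. The space is linear for the same reason.

We apply~\eqref{eq:claim} to obtain $\opt(P,k)=\rho(P,2k)$. The walk with this radius gives an optimal solution by Lemma~\ref{le:walk}. We compute it in $O(n)$ time, with Lemma~\ref{le:decision} if $n>2M^2$ and by scanning the skyline otherwise. The total is $O(n\log k)$.

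Finally, we interleave this algorithm with the one that computes the skyline in $O(n\log h)$ time~\cite{KS} and then applies Theorem~\ref{thm:linear}. We stop as soon as one of the two finishes.
\end{proof}

\section{Algorithms for several values of $k$}
\label{sec:many}

We now compute the values $\opt(P,\kappa)$ for all $\kappa$ in a given set $K\subseteq\{1,\dots,n\}$. Two things can be shared among these problems: the boxes, and the short steps of the walks. We start with the short steps. Answering many greedy queries offline with blocks and dynamic trees is folklore, known for instance from programming contests. We combine it with Lemma~\ref{le:groups} to obtain exact thresholds.

\begin{lemma}\label{le:sweep}
Given a sorted skyline $S$ with $h$ points and $K\subseteq\{1,\dots,h-1\}$, we can compute $\opt(S,\kappa)$ for all $\kappa\in K$ in $O(h^{1+\eps}\sqrt{|K|})$ time.
\end{lemma}
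\begin{proof}
We use the notation of Section~\ref{sec:sorted}. Let $w=\lceil\sqrt{|K|}\,\rceil$, $g=\lceil h/w\rceil$, and $b_i=\min\{iw,h\}$ for $0\le i\le g$. Define $f_i(\lambda)=(j,e_j(\lambda))$, where $j\ge0$ is the smallest index with $e_j(\lambda)\ge b_i$. Order the $O(h^2)$ possible pairs by decreasing first component, and then by increasing second component. By Lemma~\ref{le:walk}, each $f_i$ is non-decreasing, and
\[
  \opt(S,\kappa)\le\lambda\iff f_g(\lambda)\ge(2\kappa,h).
\]

For a radius $\lambda$ we define a forest on the non-final states. A state whose position $e$ satisfies $b_{i-1}\le e<b_i$ has the next state of the walk as its parent if the position of that state is also below $b_i$. Otherwise it is a root. This forest depends only on how $\lambda$ compares with the $O(hw)$ entries $D(a,q)$ with $a\le q\le\min\{a+w,h\}$. We call these entries \emph{events} and sort them. When $\lambda$ passes the event $D(a,q)$, only the two states with row $a$ can change their parent.

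Dynamic trees~\cite{ST} support linking, cutting, and finding the root and the depth of a node in $O(\log h)$ time each. So we can sweep $\lambda$ through all events, maintaining the forest, in $O(hw\log h)$ time.

Let $\lambda_0<\lambda_1$ be consecutive event values, where $\lambda_1=\infty$ is allowed, and suppose that the sweep is at $\lambda_0$. The forest is then valid on $[\lambda_0,\lambda_1)$, and it supports the operations of Lemma~\ref{le:groups} on this interval, as follows. Let $f_{i-1}(\lambda)=(j,e)$. If $e\ge b_i$, then $f_i(\lambda)=f_{i-1}(\lambda)$. Otherwise let $\delta$ be the depth of the corresponding state and let $a$ be the row of its root. Then
\[
  f_i(\lambda)=(j+\delta+1,\ N_\lambda(a)).
\]
Operation (a) is thus one query to the forest and one binary search. In operation (b) the first component is constant, and the second is at least $q$ exactly when $\lambda\ge D(a,q)$. In particular, a decision problem for a radius in $[\lambda_0,\lambda_1)$ takes $O(g\log h)$ time.

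For each $\kappa\in K$ we have $\opt(S,\kappa)>0$, and $0$ is an event. We find consecutive event values with $\lambda_0<\opt(S,\kappa)\le\lambda_1$ by binary search. All these searches advance simultaneously, with one sweep per comparison, so $O(\log h)$ sweeps suffice. In a last sweep we apply Lemma~\ref{le:groups} for each $\kappa$ when its value $\lambda_0$ is reached. This returns $\opt(S,\kappa)$, or reports that no radius in $[\lambda_0,\lambda_1)$ suffices, in which case $\opt(S,\kappa)=\lambda_1$. The total time is
\[
  O\bigl((hw+|K|g)\log^2h+|K|\,g^{1+1/r}\log^{r+1}h\bigr),
\]
which is $O(h^{1+\eps}\sqrt{|K|})$ for a constant $r>1/\eps$.
\end{proof}

\begin{theorem}\label{thm:many}
Let $P$ be a set of $n$ points in the plane whose skyline has $h$ points, let $K\subseteq\{1,\dots,n\}$, and let $k=\max K$. We can compute $\opt(P,\kappa)$ for all $\kappa\in K$ in time
\[
  O\Bigl(n\log k+\min\bigl\{k^{1+\eps}|K|,\ h^{1+\eps}\sqrt{|K|}\bigr\}\Bigr).
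\]
\end{theorem}
\begin{proof}
Let $M$ be the smallest power of two with $M\ge(4k)^6$. Suppose first that $n>2M^2$. We build the boxes once, in $O(n\log k)$ time, and run {\sc BoxThreshold}$(P,2\kappa)$ for each $\kappa\in K$. By Lemma~\ref{le:reduce}, all the subproblems together have at most $k\cdot8k^2n/\sqrt M\le n/8$ points, and the other work takes $O(n)$ time. By~\eqref{eq:claim}, the subproblems take $O(n\log k)$ time.

If $n\le2M^2$, then $\log h\le\log n=O(\log k)$, and we compute the sorted skyline in $O(n\log k)$ time. The values for $\kappa\ge h$ are $0$. For the others we use the faster of two methods: Lemma~\ref{le:sweep}, or Theorem~\ref{thm:sublinear} with a constant $r>1/\eps$, which takes $O(k^{1+\eps})$ time per value.
\end{proof}

Taking $K=\{1,\dots,k\}$, we get all these values in $O(n\log k)$ time when $k\le n^{1/2-\delta}$ for a constant $\delta>0$. Taking $K=\{1,\dots,h\}$, we get the whole sequence of optimal values in $O(n\log h+h^{3/2+\eps})$ time.

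\section{Lower bound}
\label{sec:lower}

Cabello~\cite{Cabello} deduced from~\cite{KS} that reporting $k$ skyline points takes $\Omega(n\log k)$ time. Here we show that the same bound holds for the optimal value alone, for every skyline size $h>k$. The method is standard; Feder and Greene~\cite{FG} proved such a bound for the general planar $k$-center problem.

We use the following consequence of Ben-Or's analysis~\cite{BenOr}. Consider an algebraic computation tree with $N$ real inputs. The inputs on which it stops within $T$ steps can be partitioned into $2^{O(T+N)}$ connected sets, such that all inputs in one set reach the same leaf.

\begin{theorem}\label{thm:lower}
Let $1\le k<h\le n$ and $c\ge1$. Every algebraic computation tree that distinguishes $\opt(P,k)\le1$ from $\opt(P,k)>c$ for sets $P$ of $n$ points makes $\Omega(n\log k)$ steps on some input with exactly $h$ skyline points.
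\end{theorem}
\begin{proof}
Let $\eta=1/(100n^2)$. For $u\in\mathbb R^n$, let $P(u)$ consist of the $n$ distinct points $p_i=(u_i-i\eta,\,-u_i-i\eta)$. Then $p_j$ dominates $p_i$ if and only if $|u_i-u_j|\le(i-j)\eta$, and
\[
  d(p_i,p_j)^2=2(u_i-u_j)^2+2(i-j)^2\eta^2 .
\]
This has two consequences.
\begin{enumerate}
\item[(i)] If $k$ intervals of length $1/2$ cover $u_1,\dots,u_n$, then $\opt(P(u),k)\le1$. Indeed, we can choose one skyline point from each interval that has one.
\item[(ii)] If some $k+1$ of the values $u_i$ differ pairwise by at least $5c$, then $\opt(P(u),k)>c$. Indeed, skyline points dominating the corresponding $k+1$ points are at pairwise distances larger than $2c$.
\end{enumerate}
Let $T$ be the largest number of steps on an input with $h$ skyline points. Computing $P(u)$ from $u$ adds only $O(n)$ steps.

Suppose that $k\le n/2$. Fix $u_i=10ci$ for $i\le k$, and regard the other coordinates as the input. For each map $\varphi\colon\{k+1,\dots,n\}\to\{1,\dots,k\}$, consider the input with
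\[
  u_i=10c\,\varphi(i)+\frac{i}{2n}\quad(k<i\le h),\qquad u_i=10c\,\varphi(i)\quad(i>h).
\]
Its skyline is $\{p_1,\dots,p_h\}$, and it satisfies (i). A connected set containing two of these inputs also contains an input where some $u_i$ is an odd multiple of $5c$, and that input satisfies (ii). So these $k^{n-k}$ inputs lie in different sets of the partition, and $T+n=\Omega(n\log_2k)$. Moreover, on these inputs the tree must read every point $p_i$ with $i>k$, because changing $u_i$ to $0$ would give (ii). Thus also $T=\Omega(n)$, and together $T=\Omega(n\log k)$.

Suppose that $k>n/2$. Fix $u_i=\min\{i,h\}/(2n)$ for $i>k$, and regard $u_1,\dots,u_k$ as the input. For each permutation $\pi$ of $\{1,\dots,k\}$, consider the input with $u_i=10c\,\pi(i)$ for $i\le k$. Its skyline is $\{p_1,\dots,p_h\}$, and it satisfies (ii). A connected set containing two of these inputs also contains an input with $u_i=u_j$ for some $i<j\le k$, and that input satisfies (i). Hence $2^{O(T+n)}\ge k!$, which gives $T=\Omega(n\log k)$.
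\end{proof}

The bound applies to the decision problem and to approximating $\opt(P,k)$ within any factor $c$. Our algorithms access the input only by comparing coordinates and squared distances, so they fit in this model. The complexity of computing $\opt(P,k)$ together with an optimal solution is therefore $\Theta(n\log\min\{k,h\})$.

\section{Discussion}
\label{sec:discussion}

Finding optimal representatives of a planar skyline is asymptotically no harder than the decision problem, for every $k$. Apart from symmetry and $d(p,p)=0$, the algorithms use only property~\eqref{eq:mono} of the distance. The upper bounds therefore hold for every $L_p$ metric in which distances can be compared in constant time. We chose $M$ to keep the analysis short, and we make no claim about performance in practice.

Two questions remain. For a sorted skyline and $k\le h/2$, the decision problem can be solved in $O(k\log(h/k))$ time by exponential search. Theorems~\ref{thm:linear} and~\ref{thm:sublinear} match this when $k=\Theta(h)$, but not for small $k$. Can the optimization problem always be solved within this bound? Second, can the whole sequence $\opt(P,1),\dots,\opt(P,h)$ be computed in near-linear time?

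\end{document}
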